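\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Connection Matrices for $p$-Morse Decompositions]{Connection Matrices for $p$-Morse Decompositions and a Novikov Principle in Conley Index Theory}
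\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a regular covering, with deck group $G$, of the phase space of a continuous flow. Lima, Silveira and Vieira defined the entries of a $p$-connection matrix between adjacent Morse sets of a possibly non-isolated invariant set $S$, and asked how to define the other entries. We construct them with no further hypothesis on $S$, $p$ or $G$. The result is a single $G$-equivariant matrix which restricts to a connection matrix on every finite interval of lifted Morse sets that spans an isolated invariant set. It is unique up to conjugation when the Conley indices are free. An example shows that it cannot always be a boundary operator on the remaining intervals. For isolated $S$ we prove a Novikov principle: if the Morse sets capture the bounded orbits of the lifted flow and the orbits have summable holonomy, then the matrix computes the Conley index of $S$ over a group ring, a Novikov ring or a Mal'cev--Neumann ring. Franzosa's connection matrix and the Novikov differential of a closed Morse $1$-form are special cases.
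\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Conley index theory \cite{Co,Sa} studies an invariant set of a flow by splitting it into Morse sets, which carry the recurrence, and orbits that run from one Morse set to another. For an isolated invariant set, Franzosa's connection matrix \cite{Fr2} ties these two parts together. It is a boundary operator on the sum of the homology Conley indices of the Morse sets. Its homology is the index of the whole set, and its nonzero entries force connecting orbits.

Connecting orbits may cancel in a connection matrix. The Novikov complex of a closed $1$-form \cite{No,Pa} avoids part of this cancellation by counting orbits in a covering space. It also tolerates periodic orbits, provided that they unwind in the covering. The \emph{Novikov principle} states that this complex computes the homology of the manifold with coefficients in the Novikov ring. However, the count requires nondegenerate zeros and transversality.

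Lima, Silveira and Vieira \cite{LSV} brought the two theories together. Given a regular covering $p$ with deck group $G$ and an invariant set $S$, not necessarily isolated, they treat the connections from a repeller to an attractor separately for each $g\in G$ and obtain a \emph{$p$-connection matrix}. They prove that, for an attractor-repeller pair of an isolated invariant set and under a compactness assumption, it projects to Franzosa's matrix. They also prove that the Novikov differential of a circle-valued Morse function is a $p$-connection matrix. For a decomposition into more than two Morse sets they define the entries between adjacent Morse sets and put zero elsewhere. In \cite[\S4.3]{LSV} they ask how the other entries should be defined, and point out that the invariant set spanned by an interval of Morse sets need be neither isolated nor evenly covered. The missing entries matter. Already on the circle there is a flow whose adjacent entries all vanish, while the correct matrix has the entry $1-t$; see Example \ref{ex:circle}.

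The purpose of this paper is to answer this question and to identify the homology of the resulting complex. We work with \emph{$p$-Morse families}. They include the $p$-Morse decompositions of \cite{LSV}, and they also allow cycles of connections that unwind in the covering.

Our first result, Theorem \ref{thm:main}, is that \emph{every} $p$-Morse family in \emph{every} invariant set has a full $p$-connection matrix. This is a $G$-equivariant matrix, indexed by the lifted Morse sets, whose restriction to a finite interval is a connection matrix whenever that interval spans an isolated invariant set. These are the only intervals for which a Conley index is defined. When the indices of the Morse sets are free, the matrix has the adjacent entries of \cite{LSV} and is unique up to equivariant triangular conjugation. One might hope that the adjacent entries can always be completed to a boundary operator. Example \ref{ex:bad} shows that this is false, even for compact $S$.

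Our second result, Theorem \ref{thm:novikov}, is a Novikov principle for continuous flows. It applies to an isolated invariant set with arbitrary isolated Morse sets, over any of the rings $\ZZ((G))$ of \cite{LSV} and over any Novikov ring. It needs no transversality and no Lyapunov $1$-form. Each of its three dynamical hypotheses is needed (Remark \ref{rem:sharp}). Theorem \ref{thm:twisted} extends it to coverings in which the Morse sets are not evenly covered. The two comparison theorems of \cite{LSV} then extend to all Morse decompositions with evenly covered Morse sets, without the compactness assumption (Theorem \ref{thm:proj}), and to all closed Morse $1$-forms (Theorem \ref{thm:diff}).

The existence and uniqueness theorems for connection matrices in \cite{Fr2,HMS,SV}, and Vandervorst's recent extension to arbitrary rings \cite{Va}, concern a finite poset and are applied to one index filtration. In our setting the poset is infinite and there may be no index filtration, so the matrices of overlapping intervals have to be chosen coherently and equivariantly. On the Novikov side, the principle is known for nondegenerate zeros \cite{La,Pa,HM}. For continuous flows carrying a cocycle, Fan and Jost \cite{FJ1,FJ2} proved Novikov inequalities in terms of Conley indices. Theorem \ref{thm:novikov} provides a chain complex whose differential records connecting orbits.

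Our main tool is a chain complex for the Conley index which involves no index pair and turns attractor-repeller pairs into short exact sequences. It combines two known ideas: the intrinsic topology of Robbin and Salamon \cite{RS}, used here on stable sets, and the cosheaf of singular chains \cite[Ch.~VI]{Br}. A different approach to the index without index pairs is due to Morita \cite{Mo}. The algebraic induction in Section \ref{sec:matrices} is a variant of those in \cite{Fr2,Va}. The use of chains with forward supports in Novikov theory is due to Harvey and Minervini \cite{HM}.

The paper is arranged as follows. Section \ref{sec:background} collects the facts that we use. Section \ref{sec:stable} constructs the chain complex of a stable set. Section \ref{sec:matrices} proves the existence and uniqueness of $p$-connection matrices and gives two examples. Section \ref{sec:principle} proves the Novikov principle. Section \ref{sec:special} recovers Franzosa's matrix and the Novikov differential.

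\section{Background}\label{sec:background}

\subsection{Attractor-Repeller Decompositions and Connection Matrices}

Throughout, $\varphi$ is a continuous flow on a locally compact metric space $X$, we write $x\cdot t=\varphi_t(x)$, and $\Inv N$ is the largest invariant subset of $N$. Homology is singular homology with integer coefficients. A subset $I$ of a poset is an \emph{interval} if $b\le c\le a$ and $a,b\in I$ imply $c\in I$. For $b\le a$ we put $[b,a]=\{c\mid b\le c\le a\}$. A \emph{down-set} contains everything below each of its elements, and an \emph{up-set} is defined dually.

An \emph{index pair} for an isolated invariant set $K$ is a compact pair $(N,L)$ such that $K=\Inv\cl(N\setminus L)\subseteq\intr(N\setminus L)$, the set $L$ is positively invariant in $N$, and no orbit leaves $N$ without first meeting $L$. It is \emph{regular} if the exit time $\tau(x)=\inf\{t\ge0\mid x\cdot t\in L\}$ is a continuous map $N\to[0,\infty]$. In that case
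$$\psi_t(x)=x\cdot\min\{t,\tau(x)\}$$
is a continuous semiflow on $N$. We use the following facts from \cite{Co,Sa,Fr1}.

\begin{enumerate}
\item[(C1)] Index pairs exist, and each becomes regular after enlarging $L$. The \emph{homology Conley index} is $CH_*(K)=H_*(N/L,*)$. The groups given by two index pairs are identified by the \emph{flow map} $N/L\to N'/L'$, defined for large $T$. It sends $x$ to $x\cdot 3T$ if $x\cdot[0,2T]\subseteq N\setminus L$ and $x\cdot[T,3T]\subseteq N'\setminus L'$, and to $*$ otherwise.

\item[(C2)] Let $\{M_\pi\}_{\pi\in P}$ be a Morse decomposition of a compact invariant set $K$. For an interval $I\subseteq P$, let $K(I)$ be the union of the Morse sets in $I$ and the orbits of $K$ connecting them. Then $K(I)$ is compact and isolated in $K$, so it is isolated in $X$ if $K$ is. If $J$ is a down-set of $I$, then $(K(J),K(I\setminus J))$ is an attractor-repeller pair in $K(I)$.

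\item[(C3)] If $K$ is isolated and $\pi_1,\dots,\pi_n$ is a linear extension of $P$, there are compact sets $N_0\subseteq\dots\subseteq N_n$ such that $(N_n,N_0)$ is an index pair for $K$ and $(N_i,N_{i-1})$ is one for $M_{\pi_i}$. For an attractor-repeller pair $(A,R)$, the maps $N_1/N_0\to N_2/N_0\to N_2/N_1$ induce the \emph{attractor-repeller sequence}
$$\cdots\to CH_k(A)\to CH_k(K)\to CH_k(R)\xrightarrow{\ \delta\ } CH_{k-1}(A)\to\cdots.$$
\end{enumerate}

A \emph{free complex} is a bounded below chain complex of free abelian groups. Choose free complexes $(C_\pi,d)$ with identifications $H_*(C_\pi)=CH_*(M_\pi)$. A \emph{connection matrix} \cite{Fr2} is a triangular boundary operator on $\bigoplus_\pi C_\pi$, with diagonal entries $d$, for which there are isomorphisms
$$H_*\Big(\bigoplus_{\pi\in I}C_\pi\Big)\cong CH_*(K(I))$$
for all intervals $I$. These must be the given identifications when $I$ is a point, and must carry the long exact sequence of each triple $J$, $I$, $I\setminus J$ as in (C2) to its attractor-repeller sequence. If $CH_*(M_\pi)$ is free one takes $C_\pi=CH_*(M_\pi)$ and $d=0$, which is the usual notion. The general case is Franzosa's $C$-connection matrix.

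\subsection{Chain Complexes and Rings of Formal Series}

We need two standard facts of homological algebra \cite{Do,We}.
\begin{enumerate}
\item[(A1)] Let $C$ be a free complex. If $E$ is acyclic, then so is the complex $\operatorname{Hom}(C,E)$. For any $E$, every homomorphism $H_*(C)\to H_*(E)$ is induced by a chain map.
\item[(A2)] Let $E_n$ be an inverse sequence of complexes with surjective bonding maps. If for each $n$ there is $m$ such that $H_*(E_m)\to H_*(E_n)$ is zero, then $\varprojlim E_n$ is acyclic. This follows from the Milnor exact sequence. In particular, a levelwise quasi-isomorphism between sequences with surjective bonding maps induces a quasi-isomorphism of the limits.
\end{enumerate}

Let $G$ be a group with identity $e$. A \emph{support family} is a family $\cF$ of subsets of $G$ with the following properties. It contains the finite sets and is closed under subsets, finite unions and products. Moreover, for $\Sigma,\Sigma'\in\cF$ each $g\in G$ has only finitely many factorizations $g=ss'$ with $s\in\Sigma$ and $s'\in\Sigma'$. The formal sums $\sum\lambda_g g$, $\lambda_g\in\ZZ$, with support in $\cF$ then form a ring $\Lambda\supseteq\ZZ[G]$. There are three main examples.
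\begin{enumerate}
\item The finite sets give $\Lambda=\ZZ[G]$, as in cases (H-1) and (H-3) of \cite{LSV}.
\item If $G$ has a total order invariant on both sides, the well-ordered sets form a support family \cite{Ne}. This gives the Mal'cev--Neumann ring, as in case (H-2) of \cite{LSV}.
\item For a homomorphism $\xi:G\to\RR$, let $\cF_\xi$ consist of the sets that have finite intersection with $\{\xi\ge c\}$ for every $c$. This gives the Novikov ring.
\end{enumerate}

\section{Chain Complexes of Stable Sets}\label{sec:stable}

In this section we attach to an isolated invariant set a chain complex which involves no choices and computes its Conley index.

\subsection{Stable Sets}

A compact set $B$ is \emph{attracted} to a compact invariant set $K$ if every neighborhood of $K$ contains $B\cdot[T,\infty)$ for some $T$.

\begin{lemma}\label{lem:basin}
Let $\Omega$ be a compact forward invariant set and $\{M_\pi\}_{\pi\in P}$ a Morse decomposition of $K=\Inv\Omega$. For $I\subseteq P$, let $\Omega_I$ be the set of points of $\Omega$ attracted to some $M_\pi$ with $\pi\in I$. Then $\Omega_P=\Omega$, and $\Omega_D$ is open in $\Omega$ for every down-set $D$. If $I$ is an interval, every compact subset of $\Omega_I$ is attracted to $K(I)$.
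\end{lemma}

\begin{proof}
First consider an attractor-repeller pair $(A,R)$ in $K$. Let $V$ be a compact neighborhood of $A$ in $\Omega$ disjoint from $R$. A point of $K$ whose backward orbit stays in $V$ lies in $A$.

We claim that $V_0\cdot[0,\infty)\subseteq V$ for some open neighborhood $V_0$ of $A$ in $\Omega$. Otherwise there are $x_n\to A$ and $t_n\ge0$ with $x_n\cdot[0,t_n]\subseteq V$ and $x_n\cdot t_n\in\partial V$. Since $A$ is invariant, $t_n\to\infty$. A limit point $y\in\partial V$ of $x_n\cdot t_n$ has its backward orbit in $V$ and its forward orbit in $\Omega$. Hence $y\in K$, so $y\in A$, a contradiction.

Now $\omega(V_0)$ is an invariant subset of $V$, so it lies in $A$. Therefore the points of $\Omega$ attracted to $A$ are those which enter $V_0$. They form an open set whose compact subsets are attracted to $A$. The complement is compact and forward invariant, so it is attracted to its largest invariant subset, which is $R$.

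Apply this to the pairs $(K(D),K(P\setminus D))$. For down-sets $D'\subseteq D$ one has $K(D)\cap K(P\setminus D')=K(D\setminus D')$. Taking consecutive initial segments of a linear extension of $P$ shows that each point is attracted to one Morse set. Writing $I=D\setminus D'$ gives the last assertion.
\end{proof}

The \emph{stable set} $W(K)$ of an isolated invariant set $K$ is the set of points attracted to $K$. We give it the \emph{intrinsic topology} (cf.\ \cite{RS}): a subset is open if it meets every compact set $B$ attracted to $K$ in a relatively open subset of $B$. The inclusion $W(K)\to X$ is continuous, and each $\varphi_t$ is a homeomorphism of $W(K)$.

\begin{proposition}\label{prop:stable}
The space $W(K)$ is locally compact and Hausdorff, and its compact subsets are the compact subsets of $X$ attracted to $K$. For each open $O\supseteq K$, the set $W_O=\{x\in W(K)\mid x\cdot[0,\infty)\subseteq O\}$ is open in $W(K)$. If $(A,R)$ is an attractor-repeller pair in $K$, then $W(A)$ is an open subspace of $W(K)$ and $W(R)$ is the complementary closed subspace.
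\end{proposition}

\begin{proof}
If $B\cdot[T,\infty)\subseteq O$, then $W_O\cap B=\{x\in B\mid x\cdot[0,T]\subseteq O\}$ is open in $B$. So $W_O$ is open.

Let $N$ be an isolating neighborhood and $Z=\{x\mid x\cdot[0,\infty)\subseteq N\}$. This set is compact and forward invariant with $\Inv Z=K$, so it is attracted to $K$. The sets $W_{\intr N}\cdot(-n)\subseteq Z\cdot(-n)$ form an increasing open cover of $W(K)$. This proves the first assertion.

By Lemma \ref{lem:basin} for $\Omega=Z\cdot(-n)$, the sets $W(A)$ and $W(R)$ are complementary in $W(K)$ and the first is open. By the same lemma, their compact subsets in the topology of $W(K)$ are attracted to $A$ and $R$, respectively. A locally compact Hausdorff topology is determined by its compact subspaces, so their intrinsic topologies are the subspace topologies.
\end{proof}

\subsection{Chains Along a Stable Set}

For a space $Y$ let
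$$\cS(Y)=\varinjlim\big(C_*(Y)\xrightarrow{\ sd\ }C_*(Y)\xrightarrow{\ sd\ }\cdots\big),$$
where $sd$ is barycentric subdivision. The natural map $C_*(Y)\to\cS(Y)$ is a quasi-isomorphism. Subspaces give subcomplexes, and for open $O,O'\subseteq Y$ one has
\begin{equation}\label{eq:cosheaf}
\cS(O\cap O')=\cS(O)\cap\cS(O'),\qquad \cS(O\cup O')=\cS(O)+\cS(O').
\end{equation}
The second equality follows from the Lebesgue number lemma.

For a locally closed set $V\subseteq X$ define
$$\cC(V)=\cS(O)/\cS(O\setminus V),$$
where $O$ is any neighborhood of $V$ in which $V$ is closed. By \eqref{eq:cosheaf}, inclusions identify the complexes given by different choices of $O$. If $V'$ is open in $V$, the triple $O\setminus V\subseteq O\setminus(V\setminus V')\subseteq O$ gives an exact sequence
\begin{equation}\label{eq:ses}
0\to\cC(V')\xrightarrow{\ j\ }\cC(V)\xrightarrow{\ r\ }\cC(V\setminus V')\to0.
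\end{equation}
These maps are induced by inclusions of pairs. Hence the maps $j$ compose, the maps $r$ compose, and for $V'$ open and $V''$ closed in $V$,
\begin{equation}\label{eq:base}
rj:\cC(V')\to\cC(V'')\quad\text{equals}\quad\cC(V')\xrightarrow{\ r\ }\cC(V'\cap V'')\xrightarrow{\ j\ }\cC(V'').
\end{equation}
Since chains have compact carriers, $\cC$ commutes with directed unions of open subsets of $V$.

Now let $W$ be a locally compact Hausdorff space with a continuous injection into $X$. Write $V\Subset W$ if $V$ is open in $W$ and has compact closure $\overline V$. Such a $V$ is embedded in $X$ as a closed subset of the open set $X\setminus\partial V$, where $\partial V=\overline V\setminus V$. Define
$$\cC(W)=\varinjlim_{V\Subset W}\cC(V).$$
This agrees with the previous definition for locally closed subspaces. Direct limits are exact, so \eqref{eq:ses} and \eqref{eq:base} hold for open and closed subspaces of $W$.

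\begin{lemma}\label{lem:flow}
Let $V\subseteq W(K)$ be open and forward invariant. Then $\varphi_t$, $t\ge0$, induces the identity on $H_*\cC(V)$. If every orbit in $W(K)$ meets $V$, then $j:\cC(V)\to\cC(W(K))$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
A homology class comes from some $V_0\Subset V$. Put $V_1=V_0\cdot[0,t]\Subset V$ and $B=\overline{V_1}\cdot[-t,0]$. The set $B$ is compact in $W(K)$, so there is an open set $O\subseteq X$ with $O\cap B=V_0$. If $x\in O$ and $x\cdot s\in\overline{V_1}$ with $0\le s\le t$, then $x\in B$, so $x\in V_0$ and $x\cdot s\in V_1$. Hence the maps $\varphi_s$ form a homotopy of maps of pairs
$$(O,O\setminus V_0)\to(X\setminus\partial V_1,\,X\setminus\overline{V_1}).$$
This proves the first assertion.

For the second, $W(K)$ is the increasing union of the forward invariant open sets $V^n=V\cdot(-n)$. The composite of $j:\cC(V^n)\to\cC(V^{n+1})$ with the isomorphism $\varphi_1:\cC(V^{n+1})\to\cC(V^n)$ is the identity in homology. So each such $j$ is a quasi-isomorphism, and we pass to the limit.
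\end{proof}

\begin{theorem}\label{thm:model}
For every isolated invariant set $K$ there is a canonical isomorphism $CH_*(K)\cong H_*\cC(W(K))$. For every attractor-repeller pair $(A,R)$ in $K$, these isomorphisms identify the attractor-repeller sequence with the homology sequence of
$$0\to\cC(W(A))\to\cC(W(K))\to\cC(W(R))\to0.$$
\end{theorem}

\begin{proof}
Write $W=W(K)$. For an index pair $(N,L)$ put
\begin{equation}\label{eq:Z}
\begin{gathered}
Z=\{x\mid x\cdot[0,\infty)\subseteq N\setminus L\},\qquad Z^\circ=\{x\mid x\cdot[0,\infty)\subseteq\intr(N\setminus L)\},\\
N^*=(N\setminus Z)\cup Z^\circ .
\end{gathered}
\end{equation}
A forward orbit in $\cl(N\setminus L)$ converges to $K$. It cannot meet $L$, since it would then stay in $L$. So $Z$ is a compact subset of $W$. The set $Z^\circ$ is open in $W$ by Proposition \ref{prop:stable}.

\medskip\noindent\emph{Step 1: a chain map.} The set $Z$ is open in $W\cap N$ for the topology of $W$. Indeed, $x\in Z$ has a neighborhood $B$ in $W$ such that, for some $T$, the set $B\cdot[T,\infty)$ lies in $N\setminus L$ and $B\cdot[0,T]$ misses $L$. The exit property then gives $B\cap N\subseteq Z$. Hence there is $V\Subset W$ with $Z\subseteq V$ and $\overline V\cap N=Z$. Define $\theta$ as the composite
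$$C_*(N/L,*)\to\frac{\cS(N/L)}{\cS((N/L)\setminus Z)}=\frac{\cS(N\setminus L)}{\cS(N\setminus(L\cup Z))}\to\frac{\cS(X\setminus\partial V)}{\cS(X\setminus\overline V)}\xrightarrow{\ j\ }\cC(W).$$
It does not change when $V$ is shrunk, so it is independent of $V$.

\medskip\noindent\emph{Step 2: change of index pair.} Let $h:N/L\to N'/L'$ be the flow map. Take $T$ so large that $Z\cdot[T,\infty)\subseteq\intr(N'\setminus L')$ and $Z'\cdot[T,\infty)\subseteq N\setminus L$. Then $h^{-1}(Z')=Z$, and $h=\varphi_{3T}$ on a neighborhood of $Z$ in $N$. By \eqref{eq:cosheaf}, $\theta$ depends only on the part of a chain in that neighborhood. Therefore $\theta'h_\#=(\varphi_{3T})_\#\theta$. By Lemma \ref{lem:flow}, $\theta'_*h_*=\theta_*$.

\medskip\noindent\emph{Step 3: $\theta_*$ is an isomorphism.} By Step 2 we may assume that $(N,L)$ is regular. The semiflow $\psi$ deformation retracts $N\setminus Z$ onto $L$. It preserves $N^*$, and $\psi_T(N)\subseteq N^*$ for large $T$. Moreover $N^*$ is a neighborhood of $Z^\circ$ in which $Z^\circ$ is closed. Together with Lemma \ref{lem:flow}, this gives quasi-isomorphisms
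\begin{equation}\label{eq:zigzag}
C_*(N,L)\to C_*(N,N\setminus Z)\leftarrow C_*(N^*,N\setminus Z)\to\cC(Z^\circ)\to\cC(W).
\end{equation}
The isomorphism they induce on $H_*(N,L)=H_*(N/L,*)$ is $\theta_*$.

\medskip\noindent\emph{Step 4: attractor-repeller pairs.} Take $N_0\subseteq N_1\subseteq N_2$ as in (C3), and let $Z$ and $V$ belong to $(N_2,N_0)$. The corresponding compact sets for $(N_1,N_0)$ and $(N_2,N_1)$ are $Z\cap N_1\subseteq W(A)$ and $Z\cap W(R)$. Use a small neighborhood of $Z\cap N_1$ in $V\cap W(A)$ for the first pair, and $V\cap W(R)$ for the second. Then the three maps $\theta$ carry $N_1/N_0\to N_2/N_0$ to $j$ and $N_2/N_0\to N_2/N_1$ to $r$, already on chains. Hence they commute with the connecting homomorphisms.
\end{proof}

\section{$p$-Connection Matrices}\label{sec:matrices}

From now on $p:\wt X\to X$ is a regular covering by a connected locally compact metric space. Its deck group $G$ is countable and commutes with the lifted flow. For $Y\subseteq X$ we write $\wt Y=p^{-1}(Y)$.

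\subsection{$p$-Morse Families}

An isolated invariant set $M\subseteq X$ is \emph{evenly covered} if $p$ maps some compact set, called a \emph{sheet}, homeomorphically onto $M$. Then $p$ is injective near the sheet. The translates of the sheet are disjoint isolated invariant sets with union $p^{-1}(M)$, and $p$ identifies their Conley indices with that of $M$ \cite[\S3]{LSV}. They form a locally finite family.

Let $S\subseteq X$ be any invariant set. Let $\cM=\{M_\pi\}_{\pi\in P}$ be a finite family of disjoint, evenly covered, isolated invariant sets contained in $S$. Fix a sheet $\wt M_{(e,\pi)}$ over each $M_\pi$. Put $Q=G\times P$ and $\wt M_{(g,\pi)}=g\wt M_{(e,\pi)}$. Write $a\to b$ if some orbit in $\wt S\setminus\bigcup_c\wt M_c$ converges to $\wt M_a$ in backward time and to $\wt M_b$ in forward time.

\begin{definition}
The family $\cM$ is a \emph{$p$-Morse family} in $S$ if there is no cycle $a\to\dots\to a$ in $Q$. In this case $b<a$ means that there is a chain $a\to\dots\to b$.
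\end{definition}

Every $p$-Morse decomposition in the sense of \cite{LSV} is a $p$-Morse family, because its connections strictly decrease a partial order on $P$. In a general $p$-Morse family there may be cycles of connections in $X$, and $S$ may contain orbits that are not connections.

The group $G$ acts freely on the poset $Q$. For $I\subseteq Q$, let $\wt M(I)$ be the union of the sets $\wt M_a$, $a\in I$, and the orbits of $\wt S$ connecting them. Call an interval $I$ \emph{isolated} if $\wt M(I)$ is an isolated invariant set. It is then finite, and $\{\wt M_a\}_{a\in I}$ is a Morse decomposition of $\wt M(I)$. The family $\cI$ of isolated intervals is $G$-invariant and contains the points. By (C2) it is closed under passing to subintervals.

\begin{definition}
An \emph{exact system} $E$ assigns to each $I\in\cI$ a chain complex $E(I)$, with $E(\emptyset)=0$. It has chain maps $j:E(J)\to E(I)$ for down-sets $J\subseteq I$ and $r:E(I)\to E(U)$ for up-sets $U\subseteq I$, and an action $g:E(I)\to E(gI)$ of $G$ commuting with them. We require that
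\begin{enumerate}
\item the maps $j$ compose, and the maps $r$ compose;
\item $0\to E(J)\to E(I)\to E(I\setminus J)\to0$ is exact;
\item $rj:E(J)\to E(U)$ equals $E(J)\xrightarrow{r}E(J\cap U)\xrightarrow{j}E(U)$.
\end{enumerate}
A \emph{morphism} is a family of homomorphisms of a fixed degree which commutes with $j$, $r$ and $G$. It is a \emph{chain morphism} if it consists of chain maps of degree zero.
\end{definition}

Put $W(I)=W(\wt M(I))$. By Lemma \ref{lem:basin} this is, as a set, the disjoint union of the $W(\wt M_a)$ with $a\in I$. By Proposition \ref{prop:stable}, \eqref{eq:ses} and \eqref{eq:base},
$$E_\varphi(I)=\cC(W(I))$$
is an exact system. By Theorem \ref{thm:model}, its homology sequences are the attractor-repeller sequences.

\subsection{$p$-Connection Matrices for $p$-Morse Families}\label{sub:existence}

Choose free complexes $C_\pi$ with $H_*(C_\pi)=CH_*(M_\pi)$. Put $C_{(g,\pi)}=C_\pi$ and $C(I)=\bigoplus_{a\in I}C_a$. A \emph{triangular matrix} is a family of maps $\Delta_{ba}:C_a\to C_b$ of a fixed degree such that $\Delta_{gb,ga}=\Delta_{ba}$, and $\Delta_{ba}=0$ unless $b\le a$ and $[b,a]\in\cI$. Write $\Delta(I)$ for its restriction to $C(I)$. It is a \emph{boundary matrix} if it has degree $-1$, $\Delta_{aa}=d$, and $\Delta(I)^2=0$ for all $I\in\cI$. In that case $C$ is an exact system.

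\begin{definition}
A \emph{$p$-connection matrix} for $\cM$ is a boundary matrix $\Delta$ for which there is a chain morphism $\iota:C\to E_\varphi$ such that each $\iota_{\{a\}}$, $a=(g,\pi)$, induces the identity of $CH_*(M_\pi)$.
\end{definition}

In particular, a nonzero entry $\Delta_{ba}$ with $b\ne a$ forces a chain of connecting orbits in $\wt S$ from $\wt M_a$ to $\wt M_b$. In the notation of \cite{LSV}, $\Delta$ is the matrix $N\Delta$, indexed by $P$, with entries
$$N\Delta(\pi,\pi')=\sum_{g\in G}g\,\Delta_{(g,\pi'),(e,\pi)}.$$
These formal sums are supported in
$$T_{\cM}=\{g\in G\mid (g,\pi')\le(e,\pi)\text{ for some }\pi,\pi'\in P\}.$$

Fix a support family $\cF$ with ring $\Lambda$. A set $D\subseteq Q$ is \emph{bounded} if $D\subseteq\Sigma\times P$ for some $\Sigma\in\cF$. Let $\cU$ be the family of up-sets of $Q$ generated by finitely many elements. If $T_\cM\in\cF$ and $D$ is bounded, the axioms of a support family give:
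\begin{equation}\label{eq:finite}
\text{$D$ generates a bounded down-set, and $D\cap U$ is finite for all $U\in\cU$.}
\end{equation}
Let $NC(S)$ be the graded $\Lambda$-module of families $(x_a)_{a\in Q}$, $x_a\in C_a$, with bounded support. It equals $\Lambda\otimes\bigoplus_\pi C_\pi$ if the $C_\pi$ are finitely generated. When $T_\cM\in\cF$, the matrix $N\Delta$ acts on it by $(N\Delta\,x)_b=\sum_a\Delta_{ba}x_a$, which is a finite sum by \eqref{eq:finite}.

\begin{theorem}[Existence and uniqueness]\label{thm:main}
Every $p$-Morse family in every invariant set has a $p$-connection matrix. Each $p$-connection matrix $\Delta$ has the following properties.
\begin{enumerate}
\item For every isolated interval $I$, the matrix $\Delta(I)$ is a connection matrix for the Morse decomposition $\{\wt M_a\}_{a\in I}$ of $\wt M(I)$.
\item If $T_\cM\in\cF$ and all intervals $[b,a]$ are isolated, then $(NC(S),N\Delta)$ is a chain complex of $\Lambda$-modules.
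\end{enumerate}
Suppose in addition that all $CH_*(M_\pi)$ are free and that $C_\pi=CH_*(M_\pi)$.
\begin{enumerate}
\item[(3)] If $\cM$ is a $p$-Morse decomposition and $\pi'<\pi$ are adjacent, then $N\Delta(\pi,\pi')$ is the entry $\delta^N(\pi,\pi')$ of \cite{LSV}.
\item[(4)] A boundary matrix $\Delta'$ is a $p$-connection matrix if and only if there is a triangular matrix $\Theta$ of degree zero, with identity diagonal, such that $\Delta'(I)\Theta(I)=\Theta(I)\Delta(I)$ for all $I\in\cI$.
\end{enumerate}
\end{theorem}

For the proof we establish two lemmas. Let $\cI_n$ consist of the $I\in\cI$ all of whose subintervals of the form $[b,a]$ have at most $n$ elements. Morphisms out of the graded system $C$ will be built over $\cI_1,\cI_2,\dots$ in turn.

\begin{lemma}\label{lem:comp}
Let $E$ be an exact system. Morphisms $f:C\to E$ over $\cI_n$ correspond bijectively to equivariant families of \emph{components} $f_{ba}:C_a\to E([b,a])$, $[b,a]\in\cI_n$, such that $rf_{ba}=f_{b'a}$ for $b\le b'\le a$. The correspondence is $f_{ba}=f_{[b,a]}|_{C_a}$.
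\end{lemma}

\begin{proof}
Let $U=U_1\cup U_2$ be a union of two up-sets of an isolated interval. The surjections $E(U)\to E(U_1)$ and $E(U_2)\to E(U_1\cap U_2)$ have the same kernel $E(U\setminus U_1)$. Hence $E(U)$ is the fibre product of $E(U_1)$ and $E(U_2)$ over $E(U_1\cap U_2)$.

If $U$ has a largest element $a$, it follows by induction on $|U|$ that $E(U)=\varprojlim_{b\in U}E([b,a])$. Indeed, for a minimal element $b$ with $U\ne[b,a]$, take $U_1=U\setminus\{b\}$ and $U_2=[b,a]$.

So for $a\in I$ the components determine a map $C_a\to E(I_{\le a})$, where $I_{\le a}=\{c\in I\mid c\le a\}$. Its composite with $j:E(I_{\le a})\to E(I)$ is the only possible value of $f_I|_{C_a}$. These maps commute with $j$ by axiom (1), and with $r$ by axiom (3).
\end{proof}

In each inductive step below we use the notation
\begin{equation}\label{eq:IJU}
I=[b,a],\qquad J=I\setminus\{a\},\qquad U=I\setminus\{b\},
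\end{equation}
where $I\in\cI$ has $n\ge2$ elements. Then $J,U\in\cI_{n-1}$. We make choices for one pair $(b,a)$ in each $G$-orbit and transport them by $G$. This is consistent because $G$ acts freely on $Q$.

\begin{lemma}\label{lem:lift}
Let $\Delta$ be a boundary matrix. Let $u:E'\to E$ be a chain morphism such that every $u_{\{a\}}$ is a quasi-isomorphism. For each chain morphism $f:C\to E$ there are a chain morphism $f':C\to E'$ and a morphism $h:C\to E$ of degree one with $f-uf'=\partial h+h\Delta$.
\end{lemma}

\begin{proof}
First suppose that $E'=0$, so that each $E(\{a\})$ is acyclic. By (A1), $h$ exists over $\cI_1$. Assume that it exists over $\cI_{n-1}$, and use \eqref{eq:IJU}. Since $C_a$ is free, $h_U|_{C_a}$ lifts to a map $\lambda:C_a\to E(I)$. Let $h':C(I)\to E(I)$ be $\lambda$ on $C_a$ and $jh_J$ on $C(J)$.

The chain map $f_I-\partial h'-h'\Delta(I)$ vanishes on $C(J)$ and is killed by $r:E(I)\to E(U)$. So it is a chain map $C_a\to E(\{b\})$. By (A1) it equals $\partial w+wd$ for some $w:C_a\to E(\{b\})$. Put $h_{ba}=\lambda+jw$. Then all components of $f-\partial h-h\Delta$ over $\cI_n$ vanish, and Lemma \ref{lem:comp} completes the step.

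In general, apply this case to the mapping cone of $u$, which is an exact system with differential $\partial(x,y)=(\partial x+uy,-\partial y)$. A null-homotopy $(h,f')$ of the chain morphism $(f,0)$ satisfies $f=\partial h+h\Delta+uf'$ and $\partial f'=f'\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (A1) and Theorem \ref{thm:model}, choose $\iota_{\{a\}}$ equivariantly, inducing the required identifications. Assume that $\Delta$ and $\iota$ have been constructed over $\cI_{n-1}$, and use \eqref{eq:IJU}. We omit the injections $j$ from the notation.

Lift $\iota_U|_{C_a}$ to a map $\lambda:C_a\to E_\varphi(I)$. Define
$$\beta=\sum_{b<c<a}\Delta_{ca}:C_a\to C(J),\qquad u=\partial\lambda-\lambda d-\iota_J\beta,\qquad v=\Delta(J)\beta+\beta d.$$
Since $\iota_U$ is a chain map, $u$ is killed by the restriction to $U$. So $u$ maps $C_a$ to $E_\varphi(\{b\})$. Since $\Delta(U)^2=0$, the map $v$ takes values in $C_b$, and $v=\sum_{b<c<a}\Delta_{bc}\Delta_{ca}$. Using that $\iota_J$ is a chain map and that $\Delta(J)^2=0$, we find
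$$\partial u+ud=-\iota_J\big(\Delta(J)\beta+\beta d\big)=-\iota_{\{b\}}v,\qquad dv=\Delta(J)\beta d=vd.$$

These equations say that $(u,v)$ is a cycle of degree $-1$ in $\operatorname{Hom}(C_a,\operatorname{Cone}\iota_{\{b\}})$. The cone is acyclic. By (A1) there are $w:C_a\to E_\varphi(\{b\})$ of degree $0$ and $z:C_a\to C_b$ of degree $-1$ with
$$u=\partial w-wd+\iota_{\{b\}}z,\qquad v=-dz-zd.$$
Put $\Delta_{ba}=z$ and $\iota_{ba}=\lambda-w$. The second equation says that the $(b,a)$ entry of $\Delta(I)^2$ vanishes. The first gives
$$\partial\iota_{ba}=\iota_{ba}d+\iota_J\beta+\iota_{\{b\}}\Delta_{ba}.$$
This says that the $(b,a)$ component of $\partial\iota-\iota\Delta$ vanishes. Also $\iota_{ba}$ restricts to $\iota_U|_{C_a}$. By Lemma \ref{lem:comp} we have extended $\Delta$ and $\iota$ over $\cI_n$. This proves existence.

(1) By the five lemma, every $\iota_I$ is a quasi-isomorphism. These maps form morphisms of short exact sequences, so Theorem \ref{thm:model} gives the assertion.

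(2) The $(b,a)$ entry of $N\Delta^2$ is that of $\Delta([b,a])^2$, which is zero. Equivariance and \eqref{eq:finite} give $\Lambda$-linearity.

(3) Let $a=(e,\pi)$ and $b=(g,\pi')$. Adjacency implies that $\{b,a\}$ is an interval of $Q$. If it is isolated, then by (1) the entry $\Delta_{ba}$ is the connection map $\delta$ of the pair $(\wt M_b,\wt M_a)$. If it is not, then $\Delta_{ba}=0$. This is how the coefficient of $g$ in $\delta^N(\pi,\pi')$ is defined in \cite{LSV}.

(4) Suppose that $\Delta'$ is a $p$-connection matrix with morphism $\iota'$. Apply Lemma \ref{lem:lift} to $u=\iota'$ and $f=\iota$. We obtain a chain morphism $\Theta:(C,\Delta)\to(C,\Delta')$ with $\iota'\Theta$ homotopic to $\iota$. By Lemma \ref{lem:comp} it is given by a triangular matrix. Its diagonal entries induce the identity in homology, so they are the identity. Conversely, such a $\Theta$ is invertible on each $C(I)$, and $\iota\Theta^{-1}$ shows that $\Delta'$ is a $p$-connection matrix.
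\end{proof}

\subsection{Examples}

\begin{example}[A non-adjacent entry]\label{ex:circle}
Let $p:\RR\to S^1$ be the universal covering, with $G=\langle t\rangle$. Consider a flow on $S^1$ with a source $x$, a sink $z$ and one semistable rest point $y$. Then $z<y<x$ and $CH_*(y)=0$. The points $x$ and $z$ are not adjacent, so the matrix of \cite{LSV} is zero.

For suitable lifts, the elements of $Q$ below $\tilde x$ are $\tilde z$, $\tilde y$ and $t\tilde z$. The intervals $\{\tilde z,\tilde x\}$ and $\{t\tilde z,\tilde y,\tilde x\}$ span arcs with one attracting and one repelling end. These arcs have trivial Conley index. By Theorem \ref{thm:main}(1), both entries from $\tilde x$ to the lifts of $z$ are $\pm1$. By Theorem \ref{thm:proj} below their sum is zero. Hence $N\Delta(x)=\pm(1-t)z$, and the homology of the complex is $H_*(\RR)$.
\end{example}

\begin{example}[No boundary operator in general]\label{ex:bad}
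Take a Morse--Smale gradient flow on a closed surface, with rest points $x,y,z$ of indices $2,1,0$, an orbit $\gamma$ from $x$ to $y$ and an orbit $\gamma'$ from $y$ to $z$. Let $S=\{x,y,z\}\cup\gamma\cup\gamma'$. For any $p$, the three points form a $p$-Morse decomposition of the compact invariant set $S$.

Each adjacent pair is joined in $S$ by one transverse orbit, so its connection map is an isomorphism \cite{Mc}. For degree reasons there can be no other nonzero entry. Hence $N\Delta^2(x)=\pm gz\ne0$ for some $g\in G$. Thus no boundary operator has the adjacent entries of \cite{LSV}, and the equation $\Delta(I)^2=0$ cannot be required of non-isolated intervals.
\end{example}

\section{The Novikov Principle for $p$-Connection Matrices}\label{sec:principle}

\subsection{Tame $p$-Morse Families}

Let $S$ be an isolated invariant set with a regular index pair $(N,L)$. We lift $\tau$ and $\psi$ to $\wt N$. A \emph{segment} is a set $\psi_{[0,t]}(x)$. Fix a compact set $B_0\subseteq\wt N$ with $GB_0=\wt N$, and put
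$$T_N=\{g\in G\mid\text{some segment starts in }B_0\text{ and ends in }gB_0\}.$$
A set $Y\subseteq\wt N$ is \emph{bounded} if $Y\subseteq\Sigma B_0$ for some $\Sigma\in\cF$. Every compact set meets only finitely many translates of $B_0$. So neither this notion nor the condition $T_N\in\cF$ depends on $B_0$.

\begin{definition}
A $p$-Morse family $\cM$ in $S$ is \emph{$\cF$-tame} for $(N,L)$ if
\begin{enumerate}
\item[(N1)] every orbit in $\wt S$ with compact closure lies in $\wt M(Q)$;
\item[(N2)] $T_\cM\in\cF$;
\item[(N3)] $T_N\in\cF$.
\end{enumerate}
\end{definition}

Thus $S$ may contain periodic orbits or chaotic sets outside the Morse sets, as long as they unwind in a direction allowed by $\cF$.

For $N'\subseteq N$, let $\wh C(N')$ be the complex of formal sums of singular simplices in $p^{-1}(N')$ which are locally finite in $\wt N$ and have bounded support. Put $\wh C(N',L')=\wh C(N')/\wh C(L')$ for $L'\subseteq N'$. These are complexes of $\Lambda$-modules. As usual, $H_*(N,L;\Lambda)$ denotes the homology of $\Lambda\otimes_{\ZZ[G]}C_*(\wt N,\wt L)$.

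\begin{theorem}[Novikov principle]\label{thm:novikov}
Let $\cM$ be $\cF$-tame for $(N,L)$, and let $\Delta$ be a $p$-connection matrix. Then every interval $[b,a]$ is isolated, and the chain complex $(NC(S),N\Delta)$ is connected to $\wh C(N,L)$ by $\Lambda$-linear quasi-isomorphisms. If $(N,L)$ is a finite CW pair, or if $\cF$ is the family of finite sets, then
$$H_*(NC(S),N\Delta)\cong H_*(N,L;\Lambda).$$
If moreover the $C_\pi$ are finitely generated, then $(NC(S),N\Delta)$ is chain homotopy equivalent to $\Lambda\otimes_{\ZZ[G]}C_*(\wt N,\wt L)$.
\end{theorem}

For a smooth flow on a manifold, $S$ has isolating blocks which are manifolds with corners \cite{WY}. They give regular index pairs which are finite CW pairs.

We first describe the stable sets of the lifted Morse sets. Let $Z$, $Z^\circ$ and $N^*$ be the subsets of $N$ defined in \eqref{eq:Z}. For $I\subseteq Q$, let $Z_I$ be the set of points of $\wt Z$ attracted to some $\wt M_a$ with $a\in I$. Put $Z_I^\circ=Z_I\cap p^{-1}(Z^\circ)$ and $Z_a=Z_{\{a\}}$.

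\begin{lemma}\label{lem:tame}
Let $\cM$ be $\cF$-tame.
\begin{enumerate}
\item If $Y$ is bounded and $B$ is compact, the union of the segments from $Y$ to $B$ is relatively compact. The set $\{a\mid Y\cap Z_a\ne\emptyset\}$ is bounded.
\item A point of $\wt Z$ with relatively compact forward orbit lies in some $Z_a$.
\item If an up-set $U$ is contained in a member of $\cU$, then $Z_U$ is closed.
\item Every finite interval $I$ is isolated. The set $Z_I^\circ$ is locally closed in $\wt X$ and is an open subspace of $W(I)$. It is forward invariant and meets every orbit of $W(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Y\subseteq\Sigma B_0$. The forward orbit of $Y$ lies in the closed bounded set $\Sigma T_NB_0$. If $Y\cap Z_a\ne\emptyset$, then $\wt M_a$ meets this set, which proves the second assertion. A point on a segment from $Y$ to $B$ lies in $gB_0$ for some $g\in\Sigma T_N$. Moreover $gs$ belongs to a fixed finite set for some $s\in T_N$. Since factorizations are finite, there are finitely many such $g$.

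For the other parts we use the following consequence of (N1). If $\Omega$ is compact and $\Inv\Omega\subseteq\wt S$, then the nonempty sets $\wt M_a\cap\Inv\Omega$ form a Morse decomposition of $\Inv\Omega$, ordered by $<$. In particular, Lemma \ref{lem:basin} applies to every compact forward invariant $\Omega\subseteq\wt Z$. This gives (2).

(3) Let $x_n\to x$ with $x_n\in Z_{a_n}$ and $a_n\in U$. By (1) and \eqref{eq:finite} there are finitely many $a_n$, so we may assume that $a_n=a$. Apply (1) with $B$ a compact neighborhood of $\wt M_a$. It shows that the closure $\Omega$ of the union of the forward orbits of the $x_n$ is compact. By Lemma \ref{lem:basin}, $x\in Z_c$ for some $c$, and the points of $\Omega$ attracted to Morse sets with index at most $c$ form an open set. Hence $a\le c$, and so $c\in U$.

(4) By (1), $\wt M(I)$ is relatively compact. Let $\Omega$ be a compact neighborhood of its closure contained in $p^{-1}(\cl(N\setminus L))$. Then $\Inv\Omega\subseteq\wt S$, and $\wt M(I)$ is the set spanned by the interval $I$ in the Morse decomposition of $\Inv\Omega$. By (C2) it is compact and isolated in $\Inv\Omega$. Since $\Omega$ is a neighborhood of it, it is isolated in $\wt X$.

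If $U$ is the up-set generated by $I$, then $U\setminus I$ is also an up-set. So $Z_I=Z_U\setminus Z_{U\setminus I}$ is locally closed by (3), and so is its open subset $Z_I^\circ$. A compact subset of $Z_I$ has relatively compact forward orbit by (1), so it is attracted to $\wt M(I)$ by Lemma \ref{lem:basin}. Hence the inclusion $Z_I\to W(I)$ is continuous, and $Z_I$ is a subspace of $W(I)$. Finally, $Z_I^\circ=W_O$ for $O=p^{-1}(\intr(N\setminus L))$, in the notation of Proposition \ref{prop:stable}. This gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:novikov}]
The intervals $[b,a]$ are finite by \eqref{eq:finite}, hence isolated by Lemma \ref{lem:tame}. So $(NC(S),N\Delta)$ is a chain complex by Theorem \ref{thm:main}(2).

\medskip\noindent\emph{Step 1: a description of $\wh C$.} Let $L'=\{x\in N\mid\tau(x)<1\}$. The semiflow preserves $L$, $L'$ and $N^*$. One has $\psi_1(L')\subseteq L$, and $\psi_T(N)\subseteq N^*$ for large $T$. Homotopies of $N$ preserve locally finite sums with bounded support. So we have quasi-isomorphisms
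$$\wh C(N,L)\to\wh C(N,L')\leftarrow\wh C(N^*,L').$$

Let $\cY$ be the family of bounded, $\psi$-forward invariant sets $Y\subseteq p^{-1}(N^*)$ which are neighborhoods of $Y\cap\wt Z$ in $\wt X$. It is closed under finite unions.

Every bounded subset of $p^{-1}(N^*)$ lies in a member of $\cY$. Indeed, enlarge it to a bounded, relatively open set $O\subseteq p^{-1}(N^*)$, and put $Y=\psi_{[0,\infty)}(O)$. This set is bounded by (N3). A point of $Y\cap\wt Z$ is reached from $O\cap p^{-1}(Z^\circ)$ along an orbit in the interior of $\wt N\setminus\wt L$, so it is an interior point of $Y$. Therefore
$$\wh C(N^*,L')=\varinjlim_{Y\in\cY}\ \varprojlim_{B}\ \frac{C_*(Y)}{C_*(Y\cap\wt{L'})+C_*(Y\setminus B)},$$
where $B$ runs over the compact subsets of $\wt N$.

\medskip\noindent\emph{Step 2: restriction to the stable sets.} Fix $Y\in\cY$. For $U\in\cU$, the set $Y\cap Z_U$ is closed in $Y$, and $\cC(Y\cap Z_U)=\cS(Y)/\cS(Y\setminus Z_U)$. By Lemma \ref{lem:tame}(1) and \eqref{eq:finite}, $Y$ meets finitely many $Z_a$ with $a\in U$, each in a relatively compact set. So we can choose increasing cofinal sequences $U_n$ and $B_n$ with $Y\cap Z_{U_n}\subseteq B_n$. We obtain a map
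\begin{equation}\label{eq:restrict}
\varprojlim_n\frac{C_*(Y)}{C_*(Y\cap\wt{L'})+C_*(Y\setminus B_n)}\longrightarrow\varprojlim_n\ \cC(Y\cap Z_{U_n}),
\end{equation}
which is independent of these sequences and natural in $Y$. We claim that it is a quasi-isomorphism.

Put $B_n'=B_n\setminus\wt{L'}$. By excision, the $n$-th term on the left has homology $H_*(Y,Y\setminus B_n')$. Hence the homology of the $n$-th mapping cone is, up to a shift, $H_*(Y\setminus Z_{U_n},Y\setminus B_n')$. Both sequences have surjective bonding maps. By (A2), it suffices to find for each $n$ an $m\ge n$ such that
\begin{equation}\label{eq:prozero}
H_*(Y\setminus Z_{U_m},\,Y\setminus B_m')\to H_*(Y\setminus Z_{U_n},\,Y\setminus B_n')
\end{equation}
is zero.

Let $\Omega$ be the closure of the union of the segments from $Y$ to $B_n'$. It is compact by Lemma \ref{lem:tame}(1). Choose $m$ so that $\Omega\subseteq B_m$ and $U_m$ contains every $a$ with $\wt M_a\cap\Omega\ne\emptyset$. Since $\wt{L'}$ is forward invariant, no segment starting in $Y\setminus B_m'$ meets $B_n'$.

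Moreover, if $B\subseteq Y\setminus Z_{U_m}$ is compact, then $\psi_t(B)$ misses $B_n'$ for large $t$. Otherwise there are $x_k\to x$ in $B$ and $t_k\to\infty$ with $\psi_{t_k}(x_k)\in B_n'$. Then $\tau(x_k)>t_k$, so $x\in\wt Z$, and the forward orbit of $x$ lies in $\Omega$. By Lemma \ref{lem:tame}(2), $x\in Z_{U_m}$, a contradiction.

The set $Y\setminus Z_{U_m}$ is forward invariant. Thus $\psi$ deforms every relative cycle on the left of \eqref{eq:prozero} into $Y\setminus B_n'$, and its boundary stays in $Y\setminus B_n'$ throughout. So \eqref{eq:prozero} is zero, and the claim follows.

\medskip\noindent\emph{Step 3: comparison with the matrix.} Let $D$ run over the bounded down-sets of $Q$. For $U\in\cU$, the set $U\cap D$ is a finite interval, and $Z_{U\cap D}$ is open in $Z_U$ by Lemma \ref{lem:tame}(3). Put
$$A(Y,D)=\varprojlim_{U\in\cU}\cC(Y\cap Z_{U\cap D}).$$
These complexes form a direct system in $(Y,D)$. We compute its limit in two ways.

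For fixed $Y$ and large $D$ one has $Y\cap Z_{U\cap D}=Y\cap Z_U$ for all $U$, by Lemma \ref{lem:tame}(1). So by Steps 1 and 2, the map $\wh C(N^*,L')\to\varinjlim A(Y,D)$ is a quasi-isomorphism.

For fixed $D$ and large $Y$ one has $\bigcup_{a\in D}\wt M_a\subseteq Y$. Then $Y\cap Z_{U\cap D}$ is an open forward invariant subset of $W(U\cap D)$ which meets every orbit, by Lemma \ref{lem:tame}(4). By Lemma \ref{lem:flow} and (A2), the map $A(Y,D)\to\varprojlim_UE_\varphi(U\cap D)$ is a quasi-isomorphism.

Finally, $NC(S)=\varinjlim_D\varprojlim_UC(U\cap D)$, and each $\iota_{U\cap D}$ is a quasi-isomorphism. Using (A2) once more, we obtain quasi-isomorphisms
$$\wh C(N^*,L')\to\varinjlim_{(Y,D)}A(Y,D)\to\varinjlim_D\varprojlim_UE_\varphi(U\cap D)\xleftarrow{\ \iota\ }NC(S).$$

All these maps commute with $G$. A series $\lambda\in\Lambda$ with support $\Sigma$ acts by sending the term indexed by $(Y,D)$ to the one indexed by $(\Sigma Y,\Sigma D)$. At a given level $B$ or $U$ this action is a finite sum, because only finitely many $g\in\Sigma$ satisfy $gY\cap B\ne\emptyset$ or $gD\cap U\ne\emptyset$. Hence all the maps are $\Lambda$-linear.

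\medskip\noindent\emph{Step 4: twisted homology.} There is a natural map $\Lambda\otimes_{\ZZ[G]}C_*(\wt N,\wt L)\to\wh C(N,L)$. It is an isomorphism if $\cF$ consists of the finite sets. In general, both sides are defined for every compact pair with a $G$-covering. Both are exact, homotopy invariant and excisive, since the prism and subdivision operators preserve locally finite sums with bounded support. They agree on a point. By induction over the cells, the map is a quasi-isomorphism for finite CW pairs.

The last assertion holds because quasi-isomorphic bounded below complexes of free $\Lambda$-modules are chain homotopy equivalent.
\end{proof}

\subsection{Morse Decompositions and Lyapunov $1$-Forms}

The next result gives two large classes of tame families. The second is the covering space form of a Lyapunov $1$-form \cite{FKLZ}.

\begin{proposition}\label{prop:criteria}
Let $S$ be an isolated invariant set, and let $\cM$ be a finite family of disjoint, evenly covered, isolated invariant sets in $S$.
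\begin{enumerate}
\item If $\cM$ is a Morse decomposition of $S$, then it is tame for the family of finite sets and a suitable regular index pair.
\item Let $(N,L)$ be a regular index pair, $\xi:G\to\RR$ a homomorphism, and $f:\wt N\to\RR$ a continuous function with $f(gx)=f(x)+\xi(g)$. Suppose that $f$ is constant on each $\wt M_a$, and that $f(x\cdot t)<f(x)$ whenever $x\notin\bigcup_a\wt M_a$ and $0<t\le\tau(x)$. Then $\cM$ is an $\cF_\xi$-tame $p$-Morse family.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), take the sets $N_0\subseteq\dots\subseteq N_n$ of (C3), put $N=N_n$, and enlarge $N_0$ to $L$ so that $(N,L)$ is regular.

In both cases, choose relatively compact open neighborhoods $O_a\subseteq\wt N$ of the $\wt M_a$, with $O_{ga}=gO_a$, so small that $O_a\cdot[0,1]$ misses $O_b$ for $a\ne b$. Let $O$ be their union. The \emph{length} of a segment $x\cdot[0,t]$, $t\le\tau(x)$, is the number of integers $k\in[0,t]$ with $x\cdot k\notin O$.

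There is a finite set $\Phi\subseteq G$ containing $e$ with the following property. Flowing for time at most one, or moving inside a single $O_a$, takes a point of $gB_0$ to a point of $g\Phi B_0$. Two consecutive points $x\cdot k$ and $x\cdot(k+1)$ of $O$ lie in the same $O_a$. Hence
\begin{equation}\label{eq:length}
\text{a segment of length at most $\ell$ starting in $B_0$ ends in $\Phi^{3\ell+2}B_0$.}
\end{equation}

(1) Until it reaches $L$, an orbit in $N$ passes through the sets $N_i\setminus N_{i-1}$ in decreasing order. Each $\cl(N_i\setminus N_{i-1})$ isolates a Morse set. By compactness, an orbit piece in it lies in $p(O)$ except within a bounded time of its ends. So all lengths are bounded, and $T_N$ is finite by \eqref{eq:length}. A connection $a\to b$ contains a segment from $O_a$ to $O_b$, and a chain of connections has fewer than $|P|$ steps. So $T_\cM$ is finite. Both ends of an orbit in $\wt S$ eventually stay in a single $O_a$ and converge to $\wt M_a$, which gives (N1).

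(2) By compactness of $N$ there is $\varepsilon>0$ such that $f(x)-f(x\cdot1)\ge\varepsilon$ whenever $x\notin O$ and $\tau(x)\ge1$. A segment along which $f$ drops by at most $c$ therefore has length at most $c/\varepsilon+1$. Since $f-\xi(g)$ is bounded on $gB_0$ uniformly in $g$, \eqref{eq:length} gives $T_N\in\cF_\xi$.

If $a\to b$, then $f(\wt M_a)>f(\wt M_b)$. So $a\ne b$, the connecting orbit has a point outside $O$, and the drop is at least $\varepsilon$. Hence there are no cycles. A chain of connections starting at $(e,\pi)$ with total drop at most $c$ has at most $c/\varepsilon$ steps. By \eqref{eq:length}, there are finitely many possibilities for each step. So $T_\cM\in\cF_\xi$.

Finally, $f$ is constant on each limit set of a relatively compact orbit in $\wt S$. Such a limit set lies in $\bigcup_a\wt M_a$ and is connected, so it lies in one $\wt M_a$. This gives (N1).
\end{proof}

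\begin{remark}\label{rem:sharp}
None of (N1), (N2), (N3) can be dropped. Let $S=N=S^1$ and $p:\RR\to S^1$, and let $\cF$ be the family of finite sets. Then $H_0(N;\Lambda)=\ZZ$. In each of the following cases $NC(S)=0$ and only one condition fails.
\begin{itemize}
\item For a flow with one source and one sink, and $\cM=\emptyset$, only (N1) fails.
\item For a flow with one semistable rest point, taken as the only Morse set, only (N2) fails.
\item For a rotation, and $\cM=\emptyset$, only (N3) fails.
\end{itemize}

Tameness is strictly more general than the existence of a Lyapunov $1$-form. Consider the flow along the center on the Heisenberg nilmanifold, and let $p$ be the universal covering. Order $G$ on both sides so that the central generator $z$ in the direction of the flow is positive. Then $T_N$ lies in finitely many translates of $\{z^n\}_{n\ge0}$, so it is well ordered, and the empty family is tame. But $z$ is a commutator, so every $\xi$ vanishes on the closed orbits.
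\end{remark}

\subsection{Morse Sets That Are Not Evenly Covered}

The Morse sets need only be evenly covered in an intermediate covering. Let $q:\wh X\to\wt X$ be a covering such that $pq$ is regular with deck group $\Gamma$, and let $H$ be the kernel of $\Gamma\to G$. Let $\Lambda_q$ be the ring of formal sums over $\Gamma$ which have finitely many terms above each $g\in G$ and whose support projects to a member of $\cF$.

For each $\pi$ choose a regular index pair $(N_\pi,L_\pi)$ for $\wt M_{(e,\pi)}$ in $\wt X$. Choose a bounded below complex $C_\pi$ of free $\ZZ[H]$-modules which is chain homotopy equivalent to $C_*(q^{-1}N_\pi,q^{-1}L_\pi)$. Let $C_{(g,\pi)}$ be the summand of $\ZZ[\Gamma]\otimes_{\ZZ[H]}C_\pi$ above $g$, and define $NC(S)$ from these complexes as before.

\begin{theorem}\label{thm:twisted}
If $\cM$ is $\cF$-tame for a finite CW pair $(N,L)$, then $NC(S)$ has a $\Lambda_q$-linear differential, triangular for the order on $Q$ and with diagonal entries $d$, whose homology is $H_*(N,L;\Lambda_q)$.
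\end{theorem}

\begin{proof}
Replace chains in each $Y\subseteq\wt X$ by chains in $q^{-1}(Y)$, leaving all subsets of $\wt X$ unchanged. The proofs of \eqref{eq:cosheaf}, \eqref{eq:ses}, \eqref{eq:base}, Lemma \ref{lem:flow} and \eqref{eq:zigzag} use only open covers, inclusions and homotopies along the flow. All of these lift $\Gamma$-equivariantly to $\wh X$. We obtain an exact system $E_\varphi$ with an action of $\Gamma$. By \eqref{eq:zigzag} there are $H$-linear quasi-isomorphisms $C_\pi\to E_\varphi(\{(e,\pi)\})$.

In the existence proof of Theorem \ref{thm:main}, the stabilizer of a pair $(b,a)$ is now $H$. The complex $C_a$ is free over $\ZZ[H]$ and bounded below. So $\lambda$ can be chosen $H$-linear, and $\operatorname{Hom}_{\ZZ[H]}(C_a,E)$ is acyclic for acyclic $E$. Hence $w$ and $z$ can also be chosen $H$-linear, and we obtain $\Gamma$-equivariant $\Delta$ and $\iota$.

In the proof of Theorem \ref{thm:novikov}, measure local finiteness and boundedness after applying $q$. Lemma \ref{lem:tame} concerns subsets of $\wt X$ and is unchanged, and the homotopies in Steps 1--3 lift to $\wh X$. In Step 4, the complex $\wh C$ of a point is now $\Lambda_q$ in each degree.
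\end{proof}

For example, let $\wh X$ be the universal covering, $\xi:\Gamma\to\RR$ a homomorphism, and $H=\ker\xi$. Then $\cF_\xi$ gives the Novikov ring of $(\Gamma,\xi)$. The Morse sets need only be evenly covered in $\wh X/\ker\xi$. This holds for the critical submanifolds of a closed Morse--Bott $1$-form with period homomorphism $\xi$.

\section{Franzosa's Matrix and the Novikov Differential as Special Cases}\label{sec:special}

The first result extends the projection theorem of \cite[\S4.2]{LSV} from attractor-repeller pairs to Morse decompositions, and removes its compactness assumption.

\begin{theorem}\label{thm:proj}
Let $\cM$ be a Morse decomposition of an isolated invariant set $S$ into evenly covered Morse sets, and let $\Delta$ be a $p$-connection matrix. Then all entries of $N\Delta$ are finite sums. Replacing every $g\in G$ by $e$ in these sums gives a connection matrix for $\cM$.
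\end{theorem}

\begin{proof}
By Proposition \ref{prop:criteria}(1), $T_\cM$ and $T_N$ are finite for a suitable $(N,L)$. This gives the first assertion, and the projected matrix $\overline\Delta$ satisfies $\overline\Delta{}^2=0$.

By Lemma \ref{lem:tame}, $E^\circ(J)=\cC(Z_J^\circ)$ is an exact system. By Lemma \ref{lem:flow}, $j:E^\circ\to E_\varphi$ consists of quasi-isomorphisms. By Lemma \ref{lem:lift}, we may assume that $\iota$ takes values in $E^\circ$.

For an interval $I\subseteq P$, let $V_I$ be the set of points of $Z^\circ$ attracted to some $M_\pi$ with $\pi\in I$. The same lemmas, applied to the trivial covering, show that the complexes $\cC(V_I)$ compute the indices $CH_*(S(I))$ and their attractor-repeller sequences. Note that $p^{-1}(V_I)=Z^\circ_{G\times I}$.

Since $T_N$ is finite, every compact set meets only finitely many $Z_a$. Hence Lemma \ref{lem:tame}(3) holds for all up-sets. If $J$ is a finite down-set of $G\times I$, it follows that $Z_J^\circ$ is open in $p^{-1}(V_I)$. So $p$ induces a chain map
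$$p_\#:E^\circ(J)\xrightarrow{\ j\ }\cC(p^{-1}(V_I))\to\cC(V_I).$$
Define $\bar\iota_I:\bigoplus_{\pi\in I}C_\pi\to\cC(V_I)$ on $C_\pi=C_{(e,\pi)}$ as $p_\#\iota_J$, where $J$ is any finite down-set of $G\times I$ containing $(e,\pi)$. Such a $J$ exists because $T_\cM$ is finite, and the result does not depend on it.

Since $\iota$ is equivariant and $p_\#g=p_\#$, the map $\bar\iota_I$ is a chain map for $\overline\Delta$. These maps commute with $j$ and $r$. For $I=\{\pi\}$, the map $\bar\iota_I$ induces the identity of $CH_*(M_\pi)$, as one sees from an index pair in an evenly covered neighborhood of $M_\pi$. By the five lemma every $\bar\iota_I$ is a quasi-isomorphism. Hence $\overline\Delta$ is a connection matrix.
\end{proof}

The second result extends the theorem of \cite[\S5]{LSV}, which is the case of a circle-valued function and its infinite cyclic covering. Let $\omega$ be a closed $1$-form with nondegenerate zeros on a closed Riemannian manifold $X$. Let $p$ be any regular covering with $p^*\omega=df$, and let $\xi$ be the period homomorphism. Suppose that the flow of the vector field dual to $-\omega$ satisfies the transversality condition, and orient the unstable manifolds. For lifted zeros $a$ and $b$ with $\operatorname{ind}a=\operatorname{ind}b+1$, let $n(a,b)$ be the signed number of orbits from $a$ to $b$. The Novikov differential $\partial^{Nov}$ has the entries $\sum_g n(a,gb)\,g$.

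\begin{theorem}\label{thm:diff}
The zeros of $\omega$ form an $\cF_\xi$-tame $p$-Morse family in $X$. With $C_\pi=CH_*(M_\pi)$, its only $p$-connection matrix is $\partial^{Nov}$.
\end{theorem}

\begin{proof}
Tameness follows from Proposition \ref{prop:criteria}(2) with $(N,L)=(X,\emptyset)$. The Conley index of a zero is $\ZZ$, concentrated in the degree given by its Morse index, and the orientation chooses a generator. Thus $\Delta_{ba}$ vanishes unless $b<a$ and $\operatorname{ind}a=\operatorname{ind}b+1$.

By transversality, the Morse index drops along every connection. So in this case $[b,a]=\{b,a\}$, and this interval is isolated by Lemma \ref{lem:tame}. By Theorem \ref{thm:main}(1), $\Delta_{ba}$ is the connection map of the pair. For two hyperbolic rest points of consecutive indices joined by finitely many transverse orbits, the connection map is multiplication by the signed number of these orbits; see \cite{Mc} and \cite[Lemma 2]{Sa2}. Hence $\Delta_{ba}=n(a,b)$.
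\end{proof}

In this situation Theorem \ref{thm:novikov} reduces to the classical Novikov principle \cite{La,Pa}. When transversality fails, or the zeros degenerate into isolated invariant sets as in Proposition \ref{prop:criteria}(2), the numbers $n(a,b)$ are no longer defined. The $p$-connection matrix still exists and has the same homology, and its nonzero off-diagonal entries still force chains of connecting orbits with prescribed holonomy.

\begin{thebibliography}{99}

\bibitem{Br} G. E. Bredon, \emph{Sheaf Theory}, 2nd ed., Graduate Texts in Mathematics 170, Springer, 1997.

\bibitem{Co} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.

\bibitem{Do} A. Dold, \emph{Lectures on Algebraic Topology}, Springer, 1972.

\bibitem{FJ1} H. Fan and J. Jost, \emph{Novikov-Morse theory for dynamical systems}, Calc. Var. Partial Differential Equations 17 (2003); arXiv:math/0010295.

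\bibitem{FJ2} H. Fan and J. Jost, \emph{Conley index theory and Novikov-Morse theory}, arXiv:math/0312018.

\bibitem{FKLZ} M. Farber, T. Kappeler, J. Latschev and E. Zehnder, \emph{Lyapunov 1-forms for flows}, Ergodic Theory Dynam. Systems 24 (2004); arXiv:math/0210473.

\bibitem{Fr1} R. Franzosa, \emph{Index filtrations and the homology index braid for partially ordered Morse decompositions}, Trans. Amer. Math. Soc. 298 (1986), 193--213.

\bibitem{Fr2} R. Franzosa, \emph{The connection matrix theory for Morse decompositions}, Trans. Amer. Math. Soc. 311 (1989), 561--592.

\bibitem{HMS} S. Harker, K. Mischaikow and K. Spendlove, \emph{A computational framework for connection matrix theory}, arXiv:1810.04552.

\bibitem{HM} F. R. Harvey and G. Minervini, \emph{Morse Novikov theory and cohomology with forward supports}, Math. Ann. 335 (2006); arXiv:math/0212295.

\bibitem{La} F. Latour, \emph{Existence de 1-formes ferm\'ees non singuli\`eres dans une classe de cohomologie de de Rham}, Publ. Math. IH\'ES 80 (1994), 135--194.

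\bibitem{LSV} D. V. S. Lima, M. R. da Silveira and E. R. Vieira, \emph{Covering action on Conley index theory}, Ergodic Theory Dynam. Systems, published online 2022; arXiv:1912.04929.

\bibitem{Mc} C. McCord, \emph{The connection map for attractor-repeller pairs}, Trans. Amer. Math. Soc. 307 (1988), 195--203.

\bibitem{Mo} Y. Morita, \emph{Conley index theory without index pairs. I: The point-set level theory}, arXiv:2109.10588.

\bibitem{Ne} B. H. Neumann, \emph{On ordered division rings}, Trans. Amer. Math. Soc. 66 (1949), 202--252.

\bibitem{No} S. P. Novikov, \emph{Multivalued functions and functionals. An analogue of the Morse theory}, Soviet Math. Dokl. 24 (1981), 222--226.

\bibitem{Pa} A. V. Pajitnov, \emph{Circle-valued Morse Theory}, de Gruyter Studies in Mathematics 32, 2006.

\bibitem{RS} J. W. Robbin and D. Salamon, \emph{Dynamical systems, shape theory and the Conley index}, Ergodic Theory Dynam. Systems 8$^*$ (1988), 375--393.

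\bibitem{Sa} D. Salamon, \emph{Connected simple systems and the Conley index of isolated invariant sets}, Trans. Amer. Math. Soc. 291 (1985), 1--41.

\bibitem{Sa2} D. Salamon, \emph{Morse theory, the Conley index and Floer homology}, Bull. London Math. Soc. 22 (1990), 113--140.

\bibitem{SV} K. Spendlove and R. Vandervorst, \emph{Graded differential groups, Cartan-Eilenberg systems and conjectures in Conley index theory}, arXiv:2406.19977.

\bibitem{Va} R. Vandervorst, \emph{Representations of spectral systems over finite distributive lattices}, arXiv:2611.27908.

\bibitem{We} C. A. Weibel, \emph{An Introduction to Homological Algebra}, Cambridge University Press, 1994.

\bibitem{WY} F. W. Wilson and J. A. Yorke, \emph{Lyapunov functions and isolating blocks}, J. Differential Equations 13 (1973), 106--123.

\end{thebibliography}

\end{document}
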